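\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{state}{Statement}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\Tan}{\mathrm T}
\newcommand{\Tb}{\overline{\mathrm T}}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dd}{\mathrm d}

\title{SINGULAR LAGRANGIAN SYSTEMS\\ WITHOUT REGULARITY ASSUMPTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The constraint algorithm of time-dependent mechanics is studied without assuming that the constraint sets are submanifolds or that any rank is constant. For real-analytic systems, and more generally for tame (o-minimal) ones, the algorithm is shown to stop after at most $2r+2$ steps, where $2r$ is the maximal rank of the two-form on the fibers. With $n$ degrees of freedom, $2n$ steps suffice for the dynamical equations and $2n+1$ for the Euler--Lagrange equations. These three bounds are attained. A dense open part of the final set is a submanifold carrying the dynamics. For analytic and quasianalytic systems the set of initial data is then determined exactly: a point lies on a smooth motion if and only if it satisfies the consistency conditions of all orders. Examples show that infinitely many orders are needed, and that for merely smooth Lagrangians both methods can fail to detect inconsistency.
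\end{abstract}

\noindent AMS s.\,c.\,(2020): 70H45, 34A09, 70H03, 58A35, 03C64.

\tableofcontents

\section{Introduction}

The equations of motion of a singular Lagrangian cannot be solved for the accelerations, and most points of the evolution space may lie on no motion. Dirac \cite{Dir} proposed to find the admissible points by requiring, repeatedly, that the constraints already found be preserved in time. Gotay, Nester and Hinds \cite{GNH} gave this procedure a geometric form, which was later extended to linearly singular and implicit equations \cite{GP,MMT,RR}.

For time-dependent systems the theory was developed by de Le\'on, Mar\'\i n-Solano, Marrero, Mu\~noz-Lecanda and Rom\'an-Roy \cite{LMMMR}. Their Theorem 3, from which their Lagrangian and Hamiltonian descriptions follow, characterizes the successive constraints on a fibered manifold. It assumes that every constraint set is a submanifold, and that two distributions have constant rank at every step. Hypotheses of this kind remain in use in recent work \cite{CR,LISS}. They can only be checked by running the algorithm, and they fail for simple polynomial Lagrangians, whose initial data need not even form a manifold \cite{BS}.

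Singular constraint sets have been handled by changing the procedure. The work closest to ours is that of Cendra, Etchechoury and Ibort \cite{CEI}. They desingularize at every stage, and reduce a real-analytic implicit equation to equations of constant rank on other manifolds by induction on the dimension. For polynomial Lagrangians there is also the Thomas decomposition \cite{GR}. At a singular point, Denef and Lipshitz \cite{DL} proved that a system of ordinary differential equations, polynomial in the unknowns, has a real formal solution if it has real solutions to every finite order. Kuznetsov \cite{Kuz} and Malgrange \cite{Mal} proved that formal solutions of an explicit system $t^\nu\dot y=H(t,y)$ come from smooth ones; see Le Gal and Sanz \cite{LS} for a recent treatment for vector fields.

Here we keep the original algorithm, on the original manifold, and replace the tangent space at a singular point by the union of the limits of tangent spaces. We prove two theorems.

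\begin{itemize}
\item For a tame system, in particular a real-analytic one, the algorithm stops after at most $2r+2$ steps, where $2r$ is the maximal rank of the two-form on the fibers. The final set contains all the motions, and a dense open part of it is filled by motions (Theorem \ref{main}). The bound does not involve the dimension. The same conclusions hold in the smooth setting of \cite{LMMMR}, with no constant rank hypothesis.
\item For an analytic or quasianalytic system, a point lies on a smooth motion if and only if the equations can be solved at that point to every finite order (Theorem \ref{exact}). The system may be overdetermined or underdetermined, and the point arbitrarily singular.
\end{itemize}

Both are proved in Section 2 for a general linear equation on a fibered manifold. Sections 3 and 4 apply them to the Lagrangian and Hamiltonian formalisms. Section 5 shows in what sense they are optimal. The bound is attained for every rank. The initial data of a polynomial Lagrangian can form a non-tame set, so that no finite tame procedure gives them exactly. Finally, Theorem \ref{main} holds for all Lagrangians of a Denjoy--Carleman class precisely when the class is quasianalytic. Two appendices contain auxiliary results.

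Several tools are borrowed. Lemma \ref{pieces} is an o-minimal version of the induction in \cite{CEI}. Counting ranks instead of dimensions is familiar for differential-algebraic equations of constant rank \cite{RR,CR}; the new point is that Whitney's conditions make the count work across singularities. The use of an ultrapower and of Newton's method in Theorem \ref{exact} follows \cite{DL}, and the substitution in Lemma \ref{normal} is that of Tougeron's implicit function theorem \cite{Tou}.

Manifolds and maps are $C^\infty$ unless otherwise stated. Submanifolds are embedded, and their components may have different dimensions. Statements of \cite{LMMMR} are numbered as in its arXiv version of May 2001.

\section{The general case}

\subsection{Statement of the problem}

Let $\kappa\colon F\to B$ be a fibered manifold over a one-dimensional base, let $\eta$ be the pull-back of a volume form on $B$, and let $V=\ker\eta$. For a two-form $\Omega$ on $F$, the dynamical equations are
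\begin{equation}\label{dyn}
i(X)\Omega=0,\qquad i(X)\eta=1 .
\end{equation}
To cover the second-order condition at the same time, we take any vector bundle morphism $\Phi\colon\Tan F\to W$ over $F$ and consider
\begin{equation}\label{gen}
\beta(X)=e,\qquad\text{where }\beta=(\eta,\Phi)\colon\Tan F\to\R\oplus W,\quad e=(1,0).
\end{equation}
Since $i(X)\Omega$ always vanishes on $X$, equations (\ref{dyn}) are the case $W=V^*$, $\Phi(X)=(i(X)\Omega)|_V$.

A vector satisfying (\ref{gen}) is a \emph{solution}. A \emph{motion} is a smooth curve, defined on an open interval, whose velocities are solutions. The \emph{set of initial data} $\A\subset F$ is the union of the images of all motions.

A submanifold $Y$ is \emph{dynamical} if $\beta|_{\Tan Y}$ has locally constant rank and every $\Tan_yY$ contains a solution. The solutions tangent to $Y$ then form an affine bundle, which has a smooth section. Hence $Y$ carries a vector field solving (\ref{gen}), and $Y\subset\A$.

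\begin{state}
Given $(F,\eta,\Phi)$, determine $\A$, and find dynamical submanifolds which carry the motions.
\end{state}

We fix an o-minimal structure on the real field which admits smooth cell decomposition, and ``definable'' refers to it (see Appendix \ref{appA}).

\begin{definition}
A chart $(t,x^1,\dots,x^m)$ on $U\subset F$, with $\eta=\dd t$, is \emph{tame} if its range is definable and the components of $\Phi$ are definable in some trivialization of $W|_U$. The system is \emph{tame} if $F$ is covered by tame charts. It is \emph{quasianalytic} if, in addition, the structure is polynomially bounded.
\end{definition}

Every real-analytic system is quasianalytic, for the structure $\R_{\rm an}$.

\subsection{The constraint algorithm}

For any $A\subset F$, let $\Tb A$ be the closure in $\Tan F$ of the set of velocities of smooth curves contained in $A$, and let $\Tb_xA=\Tb A\cap\Tan_xF$. This set increases with $A$ and depends only on the germ of $A$ at $x$. If $x\in A$ and $A$ is a submanifold near $x$, then $\Tb_xA=\Tb_x\overline A=\Tan_xA$. The \emph{constraint sets} are
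\begin{equation}\label{alg}
C_0=F,\qquad C_{i+1}=\{x\in C_i\mid \Tb_xC_i\text{ contains a solution}\}.
\end{equation}
As long as they are submanifolds, this is the algorithm of \cite[Section 2.2]{LMMMR}. By induction, $\A\subset C_i$ for every $i$.

\begin{assum}\label{ass}
One of the following holds:
\begin{itemize}
\item[{\rm(T)}] the system is tame;
\item[{\rm(S)}] every $C_i$ is a submanifold.
\end{itemize}
\end{assum}

Condition (S) is Assumption 2 of \cite{LMMMR}; their constant rank hypotheses are not made. Under (T) nothing is assumed about the sets $C_i$. Lemma \ref{whitney} shows inductively that they are definable in every tame chart. It also shows that $\Tb_xC_i$ is the union of the \emph{limit planes} $\tau=\lim\Tan_{x_k}Y$, where $Y$ is a stratum of a Whitney stratification of $C_i$ and $x_k\to x$. Under (S), the only limit plane is $\Tan_xC_i$.

For equations (\ref{dyn}), the description of the constraints by an auxiliary connection extends as follows. Choose a vector field $\mathcal Y$ with $\eta(\mathcal Y)=1$ and put, as in \cite{LMMMR},
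\[
\gamma=i(\mathcal Y)\Omega,\qquad \omega=\Omega-\eta\wedge\gamma,\qquad \flat(X)=i(X)\omega+\eta(X)\eta,\qquad \tau^\perp=(\flat(\tau))^0 .
\]
Let $K_x=\ker\omega_x\cap\ker\eta_x$.

\begin{prop}\label{char}
Under Assumption \ref{ass}, let $x\in C_i$ with $i\ge1$, and let $X$ be any solution of (\ref{dyn}) at $x$. Then $x\in C_{i+1}$ if and only if some limit plane $\tau$ of $C_i$ at $x$ satisfies the following equivalent conditions:
\begin{itemize}
\item[{\rm(a)}] $i(Z)(\eta-\gamma)=0$ for every $Z\in\tau^\perp$;
\item[{\rm(b)}] $\xi(X)=0$ for every covector $\xi$ which annihilates both $\tau$ and $K_x$.
\end{itemize}
The solutions in $\tau$ then form an affine space modelled on $K_x\cap\tau$. Condition {\rm(a)} also applies for $i=0$.
\end{prop}

\begin{proof}
Equations (\ref{dyn}) are equivalent to $\flat(X)=\eta-\gamma$ \cite[Theorems 1 and 2]{LMMMR}. Contraction with $\mathcal Y$ shows that $\ker\flat_x=K_x$. So $\tau$ contains a solution if and only if $\eta-\gamma\in\flat(\tau)$, which is (a), and if and only if $X\in\tau+K_x$, which is (b).
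\end{proof}

\begin{remark}
Items 1(b) and 1(c) of \cite[Theorem 3]{LMMMR} differentiate only the constraints $i(Z)(\eta-\gamma)$ with $Z\in\Tan^\perp C_{i-1}$ tangent to $C_i$. This is justified there for $i=1$, but it is not enough for $i\ge2$. For the Lagrangian $\frac12\dot x^2+ux$ one has
\[
C_1=\{x=0\},\qquad C_2=\{x=\dot x=0\},\qquad C_3=\{x=\dot x=u=0\}.
\]
With $\mathcal Y=\partial_t$ and $i=2$, the fields in question are spanned by $\partial_u$ and $\partial_{\dot u}$. They give only the constraint $x$, whose derivative vanishes on $C_2$, so $u=0$ is missed. Condition (b) above is the form valid for all $i$.
\end{remark}

\subsection{Termination of the algorithm}

We first show that the closure of $\A$ is tame.

\begin{lem}\label{pieces}
In a tame chart $U$ there are finitely many disjoint definable dynamical submanifolds whose union $\Sigma$ has the following property. For any curve $c$ in $U$, there are only countably many $s$ such that $\dot c(s)$ exists, is a solution, and $c(s)\notin\Sigma$. In particular, $\overline\A\cap U=\overline\Sigma\cap U$ is definable.
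\end{lem}

\begin{proof}
We claim that every definable $A\subset U$ is a finite disjoint union of definable submanifolds, each of which is dynamical or has no tangent solution at any point. We use induction on $\dim A$, and may suppose that $A$ is a smooth cell. Partition $A$ according to the value of $\dim\beta(\Tan_xA)$ and according to whether $e\in\beta(\Tan_xA)$. Decompose the parts into smooth cells. Those of dimension $\dim A$ are open in $A$, so they are as required. The induction hypothesis applies to the others.

Take $A=U$, and let $\Sigma$ be the union of the dynamical pieces. If $Y$ is another piece, $c(s)\in Y$ and $\dot c(s)$ is a solution, then $\dot c(s)$ is not tangent to $Y$. Hence $s$ is isolated in $c^{-1}(Y)$, and a subset of $\R$ has only countably many isolated points. It follows that $\Sigma\subset\A\cap U\subset\overline\Sigma$.
\end{proof}

The part of $C_i$ which must still be discarded is
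\[
N_i=C_i\setminus\overline\A .
\]
For a nonempty set $A\subset F$, let $\rk A$ be the maximum of $\dim\beta(\Tan_xY)$ over all submanifolds $Y\subset A$ and all $x\in Y$. Thus $\rk A\ge0$.

\begin{lem}\label{drop}
Under Assumption \ref{ass}, if $N_{i+1}\neq\emptyset$, then $\rk N_{i+1}\le\rk N_i-1$.
\end{lem}

\begin{proof}
Suppose (T), and work in a tame chart in which $\rk N_{i+1}$ is attained. The sets $N_i$ and $N_{i+1}$ are definable there by Lemma \ref{pieces}. Take a Whitney stratification compatible with both.

By lower semicontinuity of the rank, $\rk N_{i+1}$ is attained at all points of some submanifold $Y_0\subset N_{i+1}$. Finitely many locally closed strata cover $Y_0$, so one of them, $Y\subset N_{i+1}$, contains a nonempty open subset of $Y_0$. Therefore
\[
Y^\circ=\{x\in Y\mid\dim\beta(\Tan_xY)=\rk N_{i+1}\}
\]
is nonempty and open in $Y$. It does not meet $\A$, so it is not dynamical. Hence there is $x\in Y^\circ$ with $e\notin\beta(\Tan_xY)$.

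Now $x\in C_{i+1}$, and $C_i$ coincides with $N_i$ near $x$. So there are a stratum $Y'\subset N_i$ and a limit plane $\tau=\lim\Tan_{x_k}Y'$ at $x$ with $e\in\beta(\tau)$. Whitney's condition (a), or continuity if $Y'=Y$, gives $\Tan_xY\subset\tau$. Using lower semicontinuity again,
\[
\rk N_{i+1}+1=\dim\bigl(\beta(\Tan_xY)+\R e\bigr)\le\dim\beta(\tau)\le\liminf_k\dim\beta(\Tan_{x_k}Y')\le\rk N_i .
\]
Under (S) the same argument applies with $Y=N_{i+1}$ and $\tau=\Tan_xN_i$.
\end{proof}

\begin{teor}\label{main}
Suppose that Assumption \ref{ass} holds, and that $\Phi|_V$ has rank at most $\rho\ge0$ at every point of $F\setminus\A$. (For equations (\ref{dyn}) one may take $\rho=2r$, the maximal rank of $\Omega$ on the fibers of $\kappa$.)
\begin{enumerate}
\item $C_i=C_{\rho+2}$ for every $i\ge\rho+2$. We denote this set by $C_f$.
\item Let $C_f^{\rm reg}$ be the set of points near which $C_f$ is a submanifold and $\beta|_{\Tan C_f}$ has constant rank. It is a dynamical submanifold, open and dense in $C_f$, and
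\[
C_f^{\rm reg}\subset\A\subset C_f\subset\overline{C_f^{\rm reg}} .
\]
In particular, a motion exists if and only if $C_{\rho+2}\ne\emptyset$.
\item Under {\rm(T)}, each tame chart contains finitely many disjoint dynamical submanifolds of $F$, contained in $C_f$, such that every motion in the chart lies in their union at all but countably many instants.
\end{enumerate}
\end{teor}

\begin{proof}
1. The rank of $\beta$ is one more than that of $\Phi|_V$. By Lemma \ref{drop}, $N_i$ is therefore empty or has $\rk N_i\le\rho+1-i$. In particular, $N_{\rho+1}$ contains no smooth curve along which $\eta\ne0$.

Let $x\in C_{\rho+2}$, and let $X\in\Tb_xC_{\rho+1}$ be a solution. Since $\eta(X)=1$, the vector $X$ is a limit of velocities of curves in $C_{\rho+1}$ along which $\eta\neq0$. These curves do not meet $N_{\rho+1}$, because that set is open in $C_{\rho+1}$. So they lie in $\overline\A\subset\overline{C_{\rho+2}}$. Hence
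\[
X\in\Tb_x\overline{C_{\rho+2}}=\Tb_xC_{\rho+2},
\]
where the equality follows from Lemma \ref{whitney} under (T) and is immediate under (S). Thus $x\in C_{\rho+3}$, and the sequence is constant from $C_{\rho+2}$ on.

2. The set $C_f^{\rm reg}$ is open in $C_f$ by definition. By item 1, each of its tangent spaces contains a solution, so it is dynamical. The points near which $C_f$ is a submanifold are dense in $C_f$. Indeed, under (T), for every small ball $U'$ meeting $C_f$, a stratum of maximal dimension of $C_f\cap U'$ is open in $C_f$. On a submanifold, the rank of $\beta$ is locally constant on a dense open set. This proves density.

3. This follows from Lemma \ref{pieces}.
\end{proof}

By Lemma \ref{pieces}, under (T) an absolutely continuous curve solving (\ref{gen}) almost everywhere also lies in $\overline{C_f}$. So such a curve exists only if a smooth motion does.

\subsection{Characterization of the initial data}

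Theorem \ref{main} leaves undecided only the points of $C_f\setminus C_f^{\rm reg}$, which is nowhere dense in $C_f$. To decide them we use consistency conditions of higher order. For $k\ge1$, let
\[
D_k=\{x\in F\mid\text{there is a smooth curve $c$ with } c(0)=x,\ \eta(\dot c)=1,\ \Phi(\dot c(s))=O(s^k)\}.
\]
In coordinates centred at the point under study, (\ref{gen}) reads
\begin{equation}\label{dae}
a(t,x)\,\dot x=b(t,x),\qquad x\in\R^m,
\end{equation}
where $a$ is a rectangular matrix. The origin is in $D_k$ when (\ref{dae}) and its first $k-1$ time derivatives can be solved there for $\dot x,\dots,x^{(k)}$. This is a finite system of polynomial equations. A \emph{formal motion} through the origin is a series $\hat x\in t\R[[t]]^m$ which satisfies (\ref{dae}), with $a$ and $b$ replaced by their Taylor series.

\begin{teor}\label{exact}
\begin{enumerate}
\item For any smooth system, a point belongs to every $D_k$ if and only if a formal motion passes through it.
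\item For a quasianalytic system, in particular a real-analytic one, every formal motion is the Taylor series of a motion. Consequently,
\[
\A=\bigcap_{k\ge1}D_k .
\]
\end{enumerate}
\end{teor}

\begin{proof}
1. Truncations of a formal motion show that the point is in every $D_k$. Conversely, suppose that for each $k$ the series $\sum_{j\ge1}c_{j,k}t^j$ solves (\ref{dae}) modulo $t^k$. Let $\K$ be the ultrapower of $\R$ by a nonprincipal ultrafilter on $\mathbb N$, and let $c_j\in\K^m$ be the class of $(c_{j,k})_k$. Each coefficient of $a\dot x-b$ is a real polynomial in finitely many coefficients of $x$, and it vanishes for all large $k$. Hence $\sum c_jt^j\in t\K[[t]]^m$ solves (\ref{dae}).

Let $\FF\subset\R$ be the countable field generated by the Taylor coefficients of $a$ and $b$. By Lemmas \ref{normal} and \ref{newton}, (\ref{dae}) has a solution in $t\FF'[[t]]^m$ for some finitely generated extension $\FF'\subset\K$ of $\FF$. It is enough to embed $\FF'$ in $\R$ over $\FF$.

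Write $\FF'=\FF(\sigma_1,\dots,\sigma_l,\alpha)$, where $\sigma$ is a transcendence basis. After rescaling $\alpha$, its minimal polynomial is $p(\sigma,Y)$ with $p\in\FF[T,Y]$ monic in $Y$. The relations $p(\sigma,\alpha)=0\ne p_Y(\sigma,\alpha)$ hold for almost all terms of the sequences representing $\sigma$ and $\alpha$, so they have a real solution. By the implicit function theorem, $p(T,\cdot)$ has a real root for all $T$ in a nonempty open subset of $\R^l$. As $\FF$ is countable, this subset contains a point whose coordinates are algebraically independent over $\FF$. That point and the corresponding root define the embedding.

2. We use the Kuznetsov--Malgrange theorem \cite{Kuz}, \cite[Th\'eor\`eme 7.1]{Mal}: if $H$ is smooth near the origin and $\hat y\in t\R[[t]]^q$ formally solves $t^\nu\dot y=H(t,y)$, with $\nu\ge1$, then this equation has a smooth solution near $t=0$ with Taylor series $\hat y$.

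Let $\hat x$ be a formal motion. Lemma \ref{normal} gives $\hat x=\psi(t,\hat y,\hat u)$, where $(\hat y,\hat u)$ solves the system (\ref{nf}), whose coefficients are smooth. By Borel's lemma there is a smooth $u(t)$ with Taylor series $\hat u$. Inserting it in (\ref{nf}), we obtain an equation to which the theorem just quoted applies. If $y(t)$ is the resulting solution, then $\psi(t,y(t),u(t))$ solves (\ref{dae}) and has Taylor series $\hat x$.
\end{proof}

\section{Lagrangian formalism}

Let $E\to B$ have fibers of dimension $n\ge1$. Let $L$ be a Lagrangian function on $J^1E$, with natural coordinates $(t,q,v)$ and Poincar\'e--Cartan two-form $\Omega_L$. We call $L$ \emph{tame} if it is definable in some natural chart around each point, and \emph{quasianalytic} if moreover the structure is polynomially bounded.

There are two algorithms. The \emph{dynamical} one, with constraint sets $M_i$, is (\ref{alg}) for equations (\ref{dyn}) with $\Omega=\Omega_L$. The \emph{Euler--Lagrange} one, with constraint sets $S_i$, corresponds to
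\[
\Phi(X)=\bigl((i(X)\Omega_L)|_V,\ \mathcal J(X)\bigr),\qquad \mathcal J=(\dd q^a-v^a\dd t)\otimes\partial/\partial v^a .
\]
Its motions are the jet prolongations of the solutions of the Euler--Lagrange equations. When the sets are submanifolds, these are the algorithms of \cite[Sections 3.2 and 5]{LMMMR}.

\begin{teor}\label{lag}
Let $L$ be tame. No condition is imposed on its Hessian or on its Legendre map.
\begin{enumerate}
\item The dynamical algorithm stops at $M_{2n}$ at the latest.
\item The Euler--Lagrange algorithm stops at $S_{2n+1}$ at the latest. If the Hessian $L_{vv}$ has rank at most $h$ everywhere, it stops at $S_{n+h+2}$ at the latest.
\item Items 2 and 3 of Theorem \ref{main} hold for both final sets.
\item If $L$ is quasianalytic, then $(t_0,q_0,v_0)$ is the initial datum of a smooth solution of the Euler--Lagrange equations if and only if, for every $k$, some polynomial $q(t)$ with this initial datum satisfies them up to $O((t-t_0)^k)$.
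\end{enumerate}
\end{teor}

\begin{proof}
Both systems are tame. A point at which the Hessian is regular is an initial datum for both, so only the other points matter for $\rho$. On $V$ we have $\Omega_L=\dd q^a\wedge\dd(\partial L/\partial v^a)$. At a point where the Hessian has rank $h<n$ this form is degenerate, so its rank is at most $2n-2$. For the Euler--Lagrange system, the kernel of $\Phi|_V$ at such a point is
\[
\{Z\in V\mid Z(q)=0,\ L_{vv}Z(v)=0\}.
\]
Hence $\Phi|_V$ has rank $n+h\le2n-1$. Now apply Theorems \ref{main} and \ref{exact}.
\end{proof}

\section{Hamiltonian formalism}

Suppose that $L$ is almost regular. Then the Legendre map induces a surjective submersion $\FL_0\colon J^1E\to\mathcal P$ onto the primary constraint submanifold. This manifold carries forms $\Omega_{h_0}$ and $\eta^0$ whose pull-backs are $\Omega_L$ and $\eta$ \cite[Section 4]{LMMMR}. Let $P_i$ be the constraint sets of $(\mathcal P,\Omega_{h_0},\eta^0)$.

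\begin{corol}
If $L$ is tame (respectively, quasianalytic) and almost regular, then the Hamiltonian system is tame (respectively, quasianalytic), and $M_i=\FL_0^{-1}(P_i)$ for every $i$. The Hamiltonian algorithm stops at $P_{2n}$ at the latest.
\end{corol}

\begin{proof}
Freezing suitable velocities gives a local slice transverse to the fibers of $\FL_0$. It is a chart of $\mathcal P$ in which $\Omega_{h_0}$ is the restriction of $\Omega_L$, so it is a tame chart. A vector $X$ is a solution if and only if $\FL_{0*}X$ is one. Locally $\FL_0$ is a projection $U\times U'\to U$, and $\Tb(A\times U')=\Tb A\times\Tan U'$. The equality $M_i=\FL_0^{-1}(P_i)$ follows by induction, and the last assertion follows from Theorem \ref{lag}.
\end{proof}

\begin{remark}
The Dirac bracket of \cite[Section 6]{LMMMR} requires a final submanifold along which three intersections of vector bundles have constant rank. By semicontinuity, these ranks are locally constant on a dense open subset of $P_f^{\rm reg}$. For tame almost regular Lagrangians, the hypotheses of that construction therefore hold locally on a dense open part of $P_f$.
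\end{remark}

\section{Examples}

\subsection{Example 1: the bounds are attained}

Let $n\ge1$, $k=n-1$ and $\ell\in\{1,4\}$. Put $g(t,w)=w^3+t^4w-t^\ell$, so that $g_w=3w^2+t^4$ vanishes only at $t=w=0$. With configuration coordinates $x_1,\dots,x_k,w$, take
\[
L=\frac12\sum_{i+j=k+1}\dot x_i\dot x_j+\frac12\sum_{i+j=k+2}x_ix_j+x_1\,g(t,w)\qquad(1\le i,j\le k)
\]
if $n\ge2$, and $L=\int_0^wg(t,w')\,\dd w'$ if $n=1$. The Hessian has rank $k$, and $\Omega_L|_V$ has rank $2k$.

Write $(y_1,\dots,y_{2k+1})=(x_1,\dot x_1,\dots,x_k,\dot x_k,g)$. Apart from $X(t)=1$, the dynamical equations for $n\ge2$ are
\[
X(y_j)=y_{j+1}\quad(1\le j\le2k),\qquad y_1g_w=0 .
\]
For $n=1$ they reduce to $y_1=0$. The Euler--Lagrange system adds $X(w)=\dot w$.

For $n\ge2$ we have $M_1=S_1=\{y_1=0\}\cup\{t=w=0\}$. The second piece has no tangent solution, since $\eta$ vanishes on it. It follows that $M_j=S_j=\{y_1=\dots=y_j=0\}$ for $2\le j\le2n-1$. For every $n$, therefore,
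\[
M_{2n-1}=S_{2n-1}=\{x=\dot x=0,\ g(t,w)=0\}.
\]

If $\ell=1$, the curve $g=0$ is smooth, and its tangent is vertical exactly at the origin. Hence $M_{2n}$ is obtained from $M_{2n-1}$ by removing the points with $t=w=0$, and $M_{2n}\ne M_{2n-1}$.

If $\ell=4$, the curve $g=0$ is the $C^1$ graph $w=\varphi(t^{4/3})$, where $\varphi$ is the analytic inverse of $w\mapsto w(1-w)^{-1/3}$ on $w<1$. Thus $S_{2n}$ is the smooth curve
\[
x=\dot x=0,\qquad (t,w,\dot w)=\bigl(s^3,\ \varphi(s^4),\ \tfrac43s\varphi'(s^4)\bigr).
\]
At $s=0$ its tangent is spanned by $\partial_{\dot w}$, so $S_{2n+1}\ne S_{2n}$.

The bounds $2n$ and $2n+1$ are therefore attained by polynomial Lagrangians for every $n$. Since here $\rho=2n-2$ and $\rho=2n-1$ respectively, the bound $\rho+2$ of Theorem \ref{main} is attained for every $\rho$. We do not claim that $n+h+2$ is optimal when $h<n-1$.

\subsection{Example 2: infinitely many orders are needed}

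With configuration coordinates $y,\mu,u$, take the polynomial Lagrangian
\[
L=u\,(G^2+\dot\mu^2),\qquad G=(1-t)(\mu t\dot y-y)-t^2 .
\]
The Euler--Lagrange equation of $u$ says that $G=\dot\mu=0$, and the other two equations follow from it. Let $z_\mu\in J^1E$ be the point whose coordinates other than $\mu$ are zero.

A smooth solution through $z_\mu$ has Taylor series $y=\sum_{j\ge2}c_jt^j$ with $(\mu j-1)c_j=1$. When these equations can be solved, the series converges. Hence
\[
z_\mu\in\A\iff\mu\notin\{\tfrac12,\tfrac13,\tfrac14,\dots\}.
\]
So $\A$ is not definable near $z_0$ in any o-minimal structure. Since the final set is definable there, the inclusion $\A\subset C_f$ of Theorem \ref{main} can be strict. The same holds for any other procedure whose output is tame.

Truncating the series before the term of degree $j$ shows that $z_{1/j}\in D_j\setminus\A$. No finite intersection suffices in Theorem \ref{exact}, even near a given point.

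The other features of that theorem are also necessary.
\begin{itemize}
\item For $L=u(t^2\dot y-y+t)^2$, the formal motion $y=\sum_{j\ge1}(j-1)!\,t^j$ diverges. So the motion cannot be required to be analytic.
\item For $L=u\,e^{-1/t^2}$, extended by zero at $t=0$, we have $D_k=\{t=0\}$ for all $k$, while $\A=\emptyset$. An o-minimal structure which is not polynomially bounded defines the exponential \cite{Mi1}. So item 2 holds for all tame systems exactly when the structure is polynomially bounded.
\end{itemize}

\subsection{Example 3: smooth Lagrangians}

We show that Assumption \ref{ass} cannot be dropped, whatever notion of tangent vector is used in (\ref{alg}), provided that it includes the velocities of smooth curves.

\begin{lem}\label{tree}
There is a nonempty set $\Delta$ in the $(t,x)$-plane with the following properties. Each point of $\Delta$ lies on a smooth curve contained in $\Delta$ with velocity $\partial_t$ at that point. The closure $\overline\Delta$ contains no horizontal segment.
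\end{lem}

\begin{proof}
Call a set $\{(\phi(x),x)\mid x\in I\}$ an \emph{arc} if $I$ is a compact interval and $\phi$ is smooth. An arc meets each horizontal line at most once.

Let $\vartheta$ be a smooth even function, equal to $1$ near $0$, zero outside $[-1,1]$, and nonincreasing on $[0,\infty)$. For $\epsilon\in\{0,1\}^{\mathbb N}$ put
\[
f_\epsilon(t)=-t^2+\sum_{j\ge1}\epsilon_j2^{-j}\vartheta(jt).
\]
Each $f_\epsilon$ is smooth, and its derivative vanishes exactly at $t=0$. The values $f_\epsilon(0)$ fill $[0,1]$. The union of the graphs of the $f_\epsilon$ over $|t|\le\delta$ is compact, and it shrinks to the arc $\{0\}\times[0,1]$ as $\delta\to0$. Over $|t|\ge1/j$ there are only finitely many distinct graphs, so this union is a countable union of arcs.

An affine change of $x$, followed by a map $(t,x)\mapsto(t+\phi(x),x)$, takes $\{0\}\times[0,1]$ to any given arc $\alpha$, and preserves arcs and $\partial_t$. Hence every neighbourhood of $\alpha$ contains a compact set $R(\alpha)$, a countable union of arcs, such that each point of $\alpha$ lies on a smooth curve in $R(\alpha)$ with velocity $\partial_t$ there.

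We construct compact sets $\Delta_1\subset\Delta_2\subset\cdots$, each a countable union of listed arcs, starting from a single arc. No horizontal segment is contained in $\Delta_j$. By compactness, there is a finite union $K_j$ of closed discs, disjoint from $\Delta_j$, whose interior meets every horizontal segment of length $1/j$ in $[-j,j]^2$. Choose a listed arc $\alpha_j\subset\Delta_j$ and put $\Delta_{j+1}=\Delta_j\cup R(\alpha_j)$, with $R(\alpha_j)$ disjoint from $K_1,\dots,K_j$. Arrange the choices so that every listed arc is eventually chosen. Then $\Delta=\bigcup\Delta_j$ has the first property. Its closure misses the interior of every $K_j$, which gives the second.
\end{proof}

Let $\chi(t,x)\ge0$ be smooth with zero set $\overline\Delta$, and take
\[
L=p\,\dot x+u\,\bigl(p^2+\chi(t,x)\bigr),
\]
with configuration coordinates $x,p,u$. This Lagrangian is affine in the velocities, hence almost regular \cite[Section 7.2]{LMMMR}. Its equations force $p=0$, $(t,x)\in\overline\Delta$ and $\dot x=0$. There are no motions.

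Now let $\tilde\Delta\subset J^1E$ consist of the points with $(t,x)\in\Delta$ and all other coordinates zero. At each of them, $\partial_t$ is a second-order solution and is the velocity of a smooth curve in $\tilde\Delta$. By induction, $\tilde\Delta\subset S_i\subset M_i$ for all $i$. The inconsistency is never detected, even by transfinite iteration.

\begin{remark}
Let $(m_j)$ be a positive nondecreasing sequence with $m_j/j!$ log-convex. Its Denjoy--Carleman class consists of the smooth functions which locally satisfy $|\partial^\alpha f|\le C^{|\alpha|+1}m_{|\alpha|}$.

If $\sum m_j/m_{j+1}=\infty$, Lagrangians of this class are quasianalytic in our sense \cite{RSW}, and Theorem \ref{lag} holds in full. If the sum converges, there are nonnegative bump functions $f$ with arbitrarily small support and $|\partial^\alpha f|\le C_f2^{|\alpha|}m_{|\alpha|}$ \cite[Theorem 1.3.5]{Hor}. Summing countably many of them with small coefficients, we can take $\chi$ in the class. So the conclusions of Theorem \ref{main} hold throughout the class if and only if it is quasianalytic.
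\end{remark}

\section*{Appendices}
\appendix

\section{Tame sets}\label{appA}

An o-minimal structure on the real field is a family of subsets of the spaces $\R^m$, called definable. It contains the semialgebraic sets, it is closed under Boolean operations, products and projections, and its members in $\R$ are finite unions of points and intervals. It is polynomially bounded if each definable function on $\R$ is $O(t^N)$ at $+\infty$ for some $N$. We refer to \cite{DM}. The structures $\R_{\rm an}$ and $\R_{\rm an,exp}$ admit smooth cell decomposition, and the first is polynomially bounded.

Finitely many definable sets admit a compatible finite Whitney stratification with definable strata \cite[4.8]{DM}, \cite{Loi}. The strata are obtained by cell decompositions, so in our setting they can be taken smooth. We use Whitney's conditions in the following form. Let $Y,Y'$ be strata, let $x_k\in Y'$ tend to $x\in Y$, and let $\Tan_{x_k}Y'\to\tau$. Then (a) $\Tan_xY\subset\tau$, and (b) $\tau$ contains every limit of the lines through $x$ and $x_k$.

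\begin{lem}\label{whitney}
Let $A$ be definable, and fix a Whitney stratification compatible with $A$. Then
\[
\Tb A=\Tb\,\overline A=\bigcup_{Y\subset A}\overline{\Tan Y},
\]
where $Y$ runs over the strata. In particular, $\Tb A$ is definable, and $\Tb$ commutes with finite unions of definable sets.
\end{lem}

\begin{proof}
Clearly $\overline{\Tan Y}\subset\Tb A\subset\Tb\,\overline A$. Let $c$ be a smooth curve in $\overline A$, with $x=c(0)$ and $v=\dot c(0)$. Choose $x_k\in A$ with $|x_k-c(1/k)|<1/k^2$, so that $k(x_k-x)\to v$. Along a subsequence, the $x_k$ lie in one stratum $Y$ and $\Tan_{x_k}Y\to\tau$. If $x\in Y$, then $v\in\Tan_xY$. Otherwise condition (b) gives $v\in\tau$. In both cases $v\in\overline{\Tan Y}$. Since the union in the statement is closed, it contains $\Tb\,\overline A$.
\end{proof}

\section{Auxiliary results on formal solutions}

We use two families of rings $\OO_m\subset\K[[t,x^1,\dots,x^m]]$, $m\ge0$.
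\begin{itemize}
\item[(F)] $\FF\subset\K$ are fields of characteristic zero. A series belongs to $\OO_m$ if all its coefficients lie in one finitely generated extension of $\FF$.
\item[(Q)] $\K=\R$, and $\OO_m$ consists of the germs of smooth functions definable in a polynomially bounded structure. By Miller's theorem \cite{Mi2}, such a germ is zero if its Taylor series is zero. We identify it with that series.
\end{itemize}
Both families contain the polynomials over $\K$. They are closed under differentiation, composition, inversion of units and implicit functions. They are also closed under division by $t$ whenever this is formally possible. In case (Q) this holds because $f(0,\cdot)$ is then flat, hence zero.

\begin{lem}\label{normal}
Let $a,b$ have entries in $\OO_m$, and let $\hat x\in t\K[[t]]^m$ solve (\ref{dae}). Then there are $m'\le m$ variables $z=(y,u)$, a map $\psi\in(\OO_{m'})^m$ with $\psi(0)=0$, an integer $\nu\ge1$, and a system
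\begin{equation}\label{nf}
t^\nu\dot y=P(t,y,u)+Q(t,y,u)\,\dot u
\end{equation}
with entries in $\OO_{m'}$, such that:
\begin{enumerate}
\item $\hat x=\psi(t,\hat z)$ for some solution $\hat z\in t\K[[t]]^{m'}$ of (\ref{nf});
\item $\psi(t,z)$ solves (\ref{dae}) whenever $z$ solves (\ref{nf}) and $z(0)=0$. Here $z$ may be formal or, in case {\rm(Q)}, a smooth germ.
\end{enumerate}
\end{lem}

\begin{proof}
A substitution $x=\psi(t,z)$ turns (\ref{dae}) into a system of the same type, namely $a\psi_z\dot z=b-a\psi_t$. For $d\ge0$ we use the substitution
\begin{equation}\label{blow}
x=\bar x(t)+t^{d+1}z,
\end{equation}
where $\bar x$ is the Taylor polynomial of $\hat x$ of degree $d+1$. Under it, $\hat x$ corresponds to some $\hat z\in t\K[[t]]^m$. We argue by induction on $m$.

Suppose first that $f(t,\hat x)=0$ for some nonzero $f\in\OO_m$. Then $m\ge1$. Some derivative of $f$ with respect to $x$, of some order, does not vanish on $\hat x$; otherwise $f(t,\hat x+\xi)$ would be the zero series in $(t,\xi)$. Replacing $f$ by a derivative, we may assume that $f(t,\hat x)=0$ and $f_x(t,\hat x)\neq0$. Let $d$ be the order in $t$ of $f_x(t,\hat x)$, attained, say, in the last component. Taylor's formula gives
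\[
f(t,\bar x+t^{d+1}z)=t^{d+1}f_x(t,\hat x)(z-\hat z)+t^{2d+2}(\cdots)=t^{2d+1}\tilde f(t,z).
\]
Here $\tilde f\in\OO_m$, $\tilde f(t,\hat z)=0$ and $\partial\tilde f/\partial z^m(0)\ne0$. Hence $\hat z^m=\varphi(t,\hat z^1,\dots,\hat z^{m-1})$ for some $\varphi\in\OO_{m-1}$. Substituting (\ref{blow}) and then $z^m=\varphi$, we obtain a system in $m-1$ variables, to which the induction hypothesis applies.

Suppose now that no nonzero element of $\OO_m$ vanishes on $\hat x$, as is the case when $m=0$. Along $\hat x$, the matrices $a$ and $(a,b)$ have the same rank $q$ over $\K((t))$. A minor which vanishes on $\hat x$ is zero, so both have rank $q$ over the fraction field of $\OO_m$. Choose a nonzero $q\times q$ minor $\delta$ of $a$, with $\delta=1$ if $q=0$. Split $x=(x',x'')$ and $a=(a',a'')$, where $a'$ consists of the columns of this minor. Cramer's rule gives $P_0,Q_0$ over $\OO_m$ with $\delta b=a'P_0$ and $\delta a''=-a'Q_0$. Thus
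\begin{equation}\label{cramer}
\delta\,(a\dot x-b)=a'\,(\delta\dot x'-P_0-Q_0\dot x'').
\end{equation}
Since $a'(t,\hat x)$ is injective, $\hat x$ solves $\delta\dot x'=P_0+Q_0\dot x''$.

Apply (\ref{blow}), with $d$ the order of $\delta(t,\hat x)$, and split $z=(y,u)$ accordingly. Then $\delta$ becomes $t^d$ times a unit. After division by this unit, the last equation takes the form (\ref{nf}) with $\nu=2d+1$. This proves item 1. Item 2 follows from (\ref{cramer}) on cancelling $t^d$ and the unit.
\end{proof}

\begin{lem}\label{newton}
In case {\rm(F)}, if (\ref{nf}) has a solution $(\hat y,\hat u)\in t\K[[t]]^{m'}$, then it has one in $t\FF'[[t]]^{m'}$ for some finitely generated extension $\FF'\subset\K$ of $\FF$.
\end{lem}

\begin{proof}
Let $q$ be the number of variables $y$. If $q=0$, take $u=0$. Otherwise put
\[
G(y,u)=t^\nu\dot y-P-Q\dot u,\qquad \Lambda\xi=t^\nu\dot\xi-M\xi,
\]
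where $M$ is the matrix $\partial_y(P+Q\dot u)$ evaluated along $(\hat y,\hat u)$. We claim that there is $\lambda\ge0$ such that
\begin{equation}\label{onto}
\Lambda\bigl(t^N\K[[t]]^q\bigr)\supset t^{N+\lambda}\K[[t]]^q\qquad\text{for all }N\ge0 .
\end{equation}

Let $\theta=t\,\dd/\dd t$. By the cyclic vector lemma \cite[Lemme II.1.3]{Del}, some change $\zeta=R\xi$, with $R\in GL_q(\K((t)))$, brings the equation $\Lambda\xi=g$ to companion form:
\[
\theta\zeta_i=\zeta_{i+1}+g'_i\quad(i<q),\qquad \theta\zeta_q=\sum_i\alpha_i\zeta_i+g'_q,\qquad g'=t^{1-\nu}Rg .
\]
Eliminate $\zeta_2,\dots,\zeta_q$ and multiply by a power of $t$. This gives a scalar equation $\sum_i\kappa_i(t)\theta^i\zeta_1=g''$, where the $\kappa_i\in\K[[t]]$ do not all vanish at $0$. Its operator sends $t^N$ to $(\sum_i\kappa_i(0)N^i)\,t^N+O(t^{N+1})$. It is therefore bijective on $t^N\K[[t]]$ for all large $N$. The passages from $g$ to $g''$, and from $(\zeta_1,g)$ to $\xi$, lower orders by a bounded amount. This proves (\ref{onto}).

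Let $\bar y,\bar u$ be the Taylor polynomials of $\hat y,\hat u$ of degree $2\lambda+1$. Let $\FF'$ be generated over $\FF$ by the coefficients of $P,Q,\bar y,\bar u$. It is finitely generated, and it contains the coefficients of $M$ modulo $t^{\lambda+1}$. Moreover, $G(\bar y,\bar u)=O(t^{2\lambda+1})$.

Suppose that $y\in\FF'[t]^q$ satisfies $y\equiv\hat y$ modulo $t^{\lambda+1}$ and $G(y,\bar u)=O(t^j)$, with $j\ge2\lambda+1$. For $\xi=O(t^{j-\lambda})$ we have
\[
G(y+\xi,\bar u)\equiv G(y,\bar u)+\Lambda\xi\pmod{t^{j+1}}.
\]
Indeed, the quadratic terms have order at least $2j-2\lambda\ge j+1$, and the linearization at $(y,\bar u)$ has a matrix congruent to $M$ modulo $t^{\lambda+1}$.

The vanishing of the right-hand side modulo $t^{j+1}$ is a finite linear system over $\FF'$ for the coefficients of $\xi$ of degrees $j-\lambda,\dots,j$. By (\ref{onto}) it is solvable over $\K$, hence over $\FF'$. Then $y+\xi$ satisfies the same conditions with $j+1$ in place of $j$. Starting from $\bar y$, the iterates converge $t$-adically to some $y\in t\FF'[[t]]^q$ with $G(y,\bar u)=0$.
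\end{proof}

\end{document}
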